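# A short proof of global well-posedness for planar non-resistive MHD with large data and vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Li and M. Li proved that the planar compressible MHD equations without resistivity or heat conduction have a unique global strong solution, for large data and any bounded density of finite mass. We give a short, self-contained proof. A Riccati inequality for the energy density reduces the main a priori estimates to one differential inequality. A Galerkin approximation of the stress then constructs the solution directly, globally in time and with vacuum present. The proof also gives time-independent bounds on the pressure, the magnetic field and the viscous dissipation rate.

## 1. Introduction

Let $\lambda,\mu>0$ and $\gamma>1$. In the Lagrangian coordinate $y\in\mathbb R$ the system is

$$
\begin{aligned}
J_t&=u_y,\\
\rho_0u_t&=\Big(\lambda\frac{u_y}{J}-P-\frac{|h|^2}{8\pi}\Big)_y,\qquad
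\rho_0w_t=\Big(\mu\frac{w_y}{J}+\frac{h}{4\pi}\Big)_y,\\
h_t+\frac{u_y}{J}h&=\frac{w_y}{J},\qquad
P_t+\gamma\frac{u_y}{J}P=(\gamma-1)\Big(\lambda\Big|\frac{u_y}{J}\Big|^2+\mu\Big|\frac{w_y}{J}\Big|^2\Big).
\end{aligned}\tag{1}
$$

Here $J$ is the Jacobian of the flow, $v=(u,w)\in\mathbb R\times\mathbb R^2$ the velocity, $h\in\mathbb R^2$ the transverse magnetic field, $P$ the pressure and $\rho_0(y)$ the initial density. The initial condition is

$$
(J,\sqrt{\rho_0}\,v,h,P)|_{t=0}=(1,\sqrt{\rho_0}\,v_0,h_0,P_0).\tag{2}
$$

Write $L^qB$ for $L^q(0,T;B)$. As in [1], a *global strong solution* satisfies (1) almost everywhere, satisfies (2), and has the following regularity for every $T<\infty$:

$$
\begin{gathered}
\inf_{\mathbb R\times(0,T)}J>0,\qquad J-1,\ h,\ P\in C([0,T];H^1),\qquad \sqrt{\rho_0}\,v\in C([0,T];L^2),\\
J_t,\ h_t,\ v_y\in L^\infty L^2\cap L^2H^1,\qquad P_t\in L^4L^2\cap L^{4/3}H^1,\qquad
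\sqrt{\rho_0}\,v_t,\ \sqrt t\,v_{yt}\in L^2L^2 .
\end{gathered}\tag{3}
$$

**Theorem.** *Assume that*

$$
0\le\rho_0\in L^1\cap L^\infty,\qquad \sqrt{\rho_0}\,v_0,\ v_0'\in L^2,\qquad h_0\in H^1,\qquad 0\le P_0\in L^1,\qquad P_0'\in L^2 .
$$

*Then (1)–(2) has a unique global strong solution. Moreover,*

$$
\sup_{t>0}\Big(\|P\|_\infty+\|h\|_\infty+\int_{\mathbb R}\frac{|v_y|^2}{J}\,dy\Big)<\infty.\tag{4}
$$

In the degenerate case $\rho_0\equiv0$, the problem involves $v$ only through $v_y$. Uniqueness of $v$ is then necessarily understood up to adding a function of $t$.

### Earlier work

Apart from (4), this is Theorem 2.1 of Li and Li [1]. It builds on work of Li [2] and Li and Xin [3] on the Navier–Stokes equations without heat conduction. To my knowledge, the proof in [1] is the only one available. The later paper [4] quotes its estimates, and [5] adapts its method to the resistive system.

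That proof consists of eight successive a priori lemmas, a local well-posedness lemma with vacuum, and a continuation argument. Its core estimates first $w_y$, then a transverse effective flux $F$, then the effective viscous flux $G$ together with $\|h\|_{L^4}$, and then $h$ and $P$ pointwise. The local lemma is stated with a reference to the method of [2, 3]. There one solves the problem for positive density, proves estimates independent of its lower bound, and passes to the vacuum limit.

### What is new

1. **One estimate replaces the core chain.** The local energy balance is itself a Riccati inequality for the sum of the internal and magnetic energy densities. Adding it to the $L^2$ estimate for the whole stress $S=(G,F)$ gives a closed inequality with a sublinear right-hand side. We use only the size of the nonlinear terms in the stress equation, so the separate equations for $G$ and $F$ are never needed.
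2. **One approximation replaces the local theory and the vacuum limit.** We discretize the stress and keep the momentum equation exact. The result is an ODE that conserves energy and preserves the lower bound on $J$.
3. **The main estimate is uniform in time.** This gives (4). The corresponding bounds in [1] depend on $T$.

Several ingredients are borrowed. The flux $G$ is classical, and $F$ was introduced in [1]. The lower bound on $J$ is the argument of Kazhikhov and Shelukhin [6], in the form used in [1]. Quadratic damping in the separate equations for $P$ and $|h|^2$ appears in [2, 1]. The time-weighted estimate and the $L^2$ uniqueness argument follow the pattern of [2].

No result from these papers is assumed. The only existence theorem we use is Picard's theorem for ODEs.

**Notation.** We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm and $\int$ for $\int_{\mathbb R}dy$. Positive constants $c,C$ depend only on the coefficients and the data. Constants $C_T$ may also depend on $T$.

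## 2. The stress as an unknown

Multiplying $\rho_0,P,\lambda,\mu$ by $4\pi$, we may replace $4\pi$ by $1$ in (1). Set

$$
z=(\ln J,h,P),\qquad Q=P+\tfrac12|h|^2,\qquad p=(Q,-h),\qquad \Lambda=\operatorname{diag}(\lambda,\mu,\mu).
$$

For $S=(G,F)\in\mathbb R\times\mathbb R^2$, define

$$
k=(a,b)=\Lambda^{-1}(S+p),\qquad
f(z,S)=\big(a,\ \ b-ah,\ \ (\gamma-1)\Lambda k\cdot k-\gamma aP\big).
$$

Then (1) is equivalent to

$$
z_t=f(z,S),\qquad \rho_0v_t=S_y,\qquad v_y=Jk.\tag{5}
$$

The last equation just says that $S=\Lambda v_y/J-p$. Since $P_0(y)\le\int_y^{y+1}(P_0+|P_0'|)\le C$, we have $P_0\in L^1\cap L^\infty$. Thus $z_0=(0,h_0,P_0)\in H^1$.

The map $f$ is a polynomial with $f(0,0)=0$. It has degree two in $S$, and its terms quadratic in $S$ have constant coefficients. For $|z|\le R$ it follows that

$$
|\nabla f|\le C_R(1+|S|),\qquad
\|f(z,S)\|_{H^j}\le C_R(1+\|S\|_\infty)\big(\|z\|_{H^j}+\|S\|_{H^j}\big),\quad j=0,1.\tag{6}
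$$

### Pointwise identities

Put

$$
e=\frac{P}{\gamma-1}+\frac{|h|^2}{2},\qquad N=|S|^2+e^2+e .
$$

**Lemma 1.** *Suppose that $z$ and $S$ are $C^1$ in time, $z_t=f(z,S)$, and $P\ge0$ initially. Then $P\ge0$, $|k|^2\le CN$, and*

$$
(Je)_t=Jk\cdot S,\tag{7}
$$

$$
e_t+c_0e^2\le C_0(1+|S|^2),\tag{8}
$$

$$
(Jk)_t=J(\Lambda^{-1}S_t+r),\qquad\text{where } |r|\le C(N+\sqrt N).\tag{9}
$$

*The positive constants depend only on $\lambda,\mu,\gamma$.*

*Proof.* We have $J_t=aJ$, so $(J^\gamma P)_t=(\gamma-1)J^\gamma\Lambda k\cdot k\ge0$. Hence $P\ge0$. It follows that $ce\le Q\le Ce$ and $|h|^2\le2e$, and therefore $|k|^2\le CN$.

The equations for $P$ and $h$ give

$$
e_t+ae=\Lambda k\cdot k-aQ+b\cdot h=k\cdot(\Lambda k-p)=k\cdot S,
$$

which is (7). Substituting $a=(G+Q)/\lambda$, we get

$$
e_t+\frac{Qe}{\lambda}=k\cdot S-\frac{Ge}{\lambda}\le C|S|\,(1+|S|+e).
$$

Since $Q\ge ce$, Young's inequality gives (8).

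The identity in (9) holds with $r=ak+\Lambda^{-1}p_t$, where

$$
p_t=\big((\gamma-1)\Lambda k\cdot k-\gamma aP+h\cdot b-a|h|^2,\ \ ah-b\big).
$$

Each of $|k|,P,|h|,|h|^2$ is at most $C\sqrt N$, which gives the bound on $r$. ∎

### The space of stresses

Let $L^2_\rho=L^2(\rho_0\,dy;\mathbb R^3)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|_\rho$. Define

$$
V=\{\varphi\in H^1(\mathbb R;\mathbb R^3):\ \varphi'=\rho_0g\text{ for some }g\in L^2_\rho\},\qquad D\varphi=g .
$$

We will use the elementary inequalities

$$
\|\varphi\|_\infty^2\le\|\varphi\|\,\|\varphi'\|\quad(\varphi\in H^1),\qquad
\|\varphi'\|^2\le\|\rho_0\|_\infty\|D\varphi\|_\rho^2\quad(\varphi\in V).\tag{10}
$$

The map $\varphi\mapsto(\varphi,D\varphi)$ identifies $V$ with a closed subspace of $L^2\times L^2_\rho$. So $V$ is a separable Hilbert space.

The second equation of (5) now reads $v_t=DS$. The next lemma gives a weak form of the third.

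**Lemma 2.** *Let $v\in L^2_\rho$ and $q\in L^2$. Then $v$ agrees almost everywhere on $\{\rho_0>0\}$ with a primitive of $q$ if and only if*

$$
\int q\cdot\varphi=-\langle v,D\varphi\rangle\qquad\text{for all }\varphi\in V.
$$

*Proof.* Suppose $v'=q$. Then $(v\cdot\varphi)'=q\cdot\varphi+\rho_0v\cdot D\varphi$ is integrable, so $v\cdot\varphi$ has limits at $\pm\infty$. Since $v=O(|y|^{1/2})$, a nonzero limit would bound $|\varphi|^2$ below by a multiple of $1/|y|$ on a half-line. This contradicts $\varphi\in L^2$. Both limits therefore vanish, and the identity follows.

Conversely, assume the identity and put $K(y)=\int_0^yq$. Let $g$ be bounded and compactly supported, with $\int\rho_0g=0$. Then $\varphi(y)=\int_{-\infty}^y\rho_0g$ is a compactly supported element of $V$. Integration by parts gives $\int\rho_0(v-K)\cdot g=0$. As this holds for all such $g$, the function $v-K$ is almost everywhere constant on $\{\rho_0>0\}$. ∎

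## 3. The approximation and the main estimate

Choose finite-dimensional subspaces $V_1\subset V_2\subset\cdots$ whose union is dense in $V$. For fixed $n$, we seek $(z,v,S)(t)\in H^1\times L^2_\rho\times V_n$ such that

$$
z_t=f(z,S),\qquad v_t=DS,\qquad (z,v)(0)=(z_0,v_0),\tag{11}
$$

$$
\int Jk\cdot\varphi=-\langle v,D\varphi\rangle\qquad\text{for all }\varphi\in V_n.\tag{12}
$$

Given $(z,v)$, equation (12) is a finite linear system for $S$. Its bilinear form $\int J\Lambda^{-1}S\cdot\varphi$ is positive definite on $V_n$, uniformly for $z$ in bounded subsets of $H^1$. Hence $S$ is a $C^1$ function of $(z,v)$, Lipschitz on bounded sets.

Since $H^1$ is an algebra, (11) is therefore an ODE in $H^1\times L^2_\rho$ whose right-hand side is Lipschitz on bounded sets. It has a $C^1$ solution on a maximal interval $[0,T_n)$. If $T_n<\infty$, then $(z,v)$ is unbounded on that interval.

Differentiating (12) in time and using (9) gives

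$$
\int J(\Lambda^{-1}S_t+r)\cdot\varphi+\langle DS,D\varphi\rangle=0\qquad\text{for all }\varphi\in V_n.\tag{13}
$$

Define

$$
X=\int J\Lambda^{-1}S\cdot S,\qquad Y=1+\|DS\|_\rho^2,\qquad s=\|S\|_\infty .
$$

**Proposition 3.** *For $0\le t<T_n$, with constants independent of $n$ and $t$,*

$$
J\ge c,\qquad e\le C,\qquad \int JN\le C,\qquad \int_0^tY\,d\tau\le C(1+t).
$$

*Proof.* **Step 1: energy and the lower bound on $J$.** Integrate (7) and take $\varphi=S$ in (12). This gives

$$
\tfrac12\|v\|_\rho^2+\int Je=E,\tag{14}
$$

where $E<\infty$ is the initial value of the left-hand side. Next, $\lambda(\ln J)_t=G+Q\ge G$ and $G_y=\rho_0u_t$. Therefore

$$
\lambda\ln J(y,t)\ge\int_0^tG(y,\tau)\,d\tau=\int_{-\infty}^y\rho_0(u-u_0)\ge-2\sqrt{2E\|\rho_0\|_{L^1}} .
$$

So $J\ge c$, and (10) yields $s\le C(XY)^{1/4}$.

**Step 2: $X$ and $s$ are bounded by small powers of $Y$.** With $\varphi=S$, equation (12) also reads

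$$
X=-\langle v,DS\rangle-\frac1\lambda\int JQG+\frac1\mu\int Jh\cdot F.\tag{15}
$$

By (14), the quantities $\|v\|_\rho$, $\int JQ$ and $\int J|h|^2$ are bounded. Hence

$$
X\le C(Y^{1/2}+s+X^{1/2})\le C(Y^{1/2}+X^{1/2}).
$$

Since $Y\ge1$, we conclude that

$$
X\le CY^{1/2},\qquad s\le CY^{3/8}.\tag{16}
$$

At $t=0$, Lemma 2 turns (15) into $X(0)=\int\big(v_0'-\Lambda^{-1}p(0)\big)\cdot S(0)\le CX(0)^{1/2}$. Thus $X(0)\le C$.

**Step 3: the differential inequality.** Let $\theta(t)$ solve

$$
\theta'+c_0\theta^2=C_0(1+s^2),\qquad \theta(0)=\|e(0)\|_\infty.\tag{17}
$$

It exists on all of $[0,T_n)$, because $0\le\theta\le\theta(0)+C_0\int_0^t(1+s^2)\,d\tau$. By (8),

$$
(e-\theta)_t+c_0(e+\theta)(e-\theta)\le0,
$$

so $e\le\theta$. Together with (14), this gives

$$
\int JN\le C(X+\theta+1).\tag{18}
$$

Now take $\varphi=S$ in (13). The bounds on $k$ and $r$ in Lemma 1 give

$$
\tfrac12X'+\|DS\|_\rho^2=\int J\Big(\frac a2\Lambda^{-1}S-r\Big)\cdot S\le C(1+s)\int JN .
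$$

Add (17) and put $\Phi=\frac12X+\theta$. By (16), (18) and Young's inequality,

$$
\Phi'+Y+c_0\theta^2\ \le\ C\big(Y^{7/8}+Y^{3/8}\theta\big)\ \le\ \tfrac12\big(Y+c_0\theta^2\big)+C .
$$

Since $X^2\le CY$, we obtain

$$
\Phi'+c\,\Phi^2+\tfrac14Y\le C .
$$

Thus $\Phi$ decreases whenever it exceeds a fixed constant. As $\Phi(0)\le C$, it follows that $\Phi\le C$. This bounds $e\le\theta$ and, by (18), $\int JN$. Integrating the last inequality bounds $\int_0^tY\,d\tau$. ∎

## 4. Existence

### Derivative bounds

Fix $T<\infty$ and consider $t<\min(T,T_n)$. Proposition 3 and (10) give

$$
\|S\|\le C,\qquad s\le CY^{1/4},\qquad \|S\|_{H^1}\le CY^{1/2}.\tag{19}
$$

Since $(\ln J)_t=a\le C(1+s)$, we have $J\le C_T$, and hence $|z|\le C_T$. By (6),

$$
\|z_t\|_{H^1}\le C_TY^{1/4}\big(\|z\|_{H^1}+Y^{1/2}\big).
$$

Gronwall's inequality, followed by (6) with $j=0$, yields

$$
\|z\|_{H^1}\le C_T,\qquad \|z_t\|^4+\|z_t\|_{H^1}^{4/3}\le C_TY.\tag{20}
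$$

By (14) and (20), $(z,v)$ stays bounded on bounded time intervals. Therefore $T_n=\infty$.

Next take $\varphi=S_t$ in (13). By Young's inequality and Proposition 3,

$$
c\|S_t\|^2+Y'\le C\int J|r|^2\le C(1+s^2)\int JN\le CY^{1/2}.
$$

Multiply by $t$ and integrate in time. Using (9) once more for $(Jk)_t$, we get

$$
\sup_{0<t\le T}tY+\int_0^Tt\big(\|S_t\|^2+\|(Jk)_t\|^2\big)\,dt\le C_T.\tag{21}
$$

### Passage to the limit

We now restore the index $n$. For $0<\tau<T$, the bounds (19)–(21) show that $(z_n,S_n)$ is bounded in $L^\infty(\tau,T;H^1)\cap H^1(\tau,T;L^2)$. By (10), these functions are uniformly bounded and uniformly Hölder continuous on $\mathbb R\times[\tau,T]$, with exponent $\frac12$ in $y$ and $\frac14$ in $t$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly on $\mathbb R\times(0,\infty)$ to some $(z,S)$.

This identifies all weak limits. In particular, $S_n\rightharpoonup S$ in $L^2(0,T;V)$, and $J_nk_n(t)\rightharpoonup Jk(t)$ in $L^2$ for each $t>0$. We pass to the limit in the three equations.

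* By (19) and (21), $|f(z_n,S_n)|\le C_Tt^{-1/2}$. Dominated convergence gives $z(t)=z_0+\int_0^tf(z,S)\,d\tau$.
* For each $t$, $v_n(t)$ converges weakly in $L^2_\rho$ to $v(t):=v_0+\int_0^tDS\,d\tau$.
* Consequently, for each $t>0$ the limit satisfies (12) for all $\varphi\in\bigcup_nV_n$. By density it does so for all $\varphi\in V$.

By Lemma 2, almost everywhere on $\{\rho_0>0\}$ we have

$$
v(y,t)=K(y,t)+\alpha(t),\qquad\text{where } K(y,t)=\int_0^yJk .
$$

Use this formula to define $v$ on the whole line, taking $\alpha=0$ if $\rho_0\equiv0$. Then $v_y=Jk$.

If $\rho_0\not\equiv0$, choose a bounded interval $I$ of positive mass. Then $\alpha=\int_I\rho_0(v-K)\big/\int_I\rho_0$, which lies in $H^1_{\rm loc}(0,\infty)$ by (21). In either case the extended $v$ has $v_t\in L^2_{\rm loc}(\mathbb R\times(0,\infty))$ and satisfies $\rho_0v_t=S_y$. So (5) and (2) hold.

### Regularity

We check (3), using weak lower semicontinuity of the norms.

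* Proposition 3 gives $J\ge c$.
* By (20), $z_t\in L^4L^2\cap L^{4/3}H^1$. This gives the condition on $P_t$. It also shows that $z$, and hence $J-1$, lies in $C([0,T];H^1)$.
* Each of $J_t=Ja$, $h_t=b-ah$ and $v_y=Jk$ has the form $A(z)S+B(z)$, with $A,B$ smooth and $B(0)=0$. So each lies in $L^\infty L^2\cap L^2H^1$, as $S$ does.
* Since $v\in H^1(0,T;L^2_\rho)$, both conditions involving $\sqrt{\rho_0}$ hold.
* By (21), $\sqrt t\,v_{yt}=\sqrt t\,(Jk)_t\in L^2L^2$.

Finally, $|v_y|^2/J=J|k|^2\le CJN$. Hence (4) follows from Proposition 3 and Fatou's lemma.

## 5. Uniqueness

Take two strong solutions on $(0,T)$ with the same data. In this section, constants may depend on both solutions. Put $S_i=\Lambda\,\partial_yv_i/J_i-p_i$ for $i=1,2$.

By (3) and (5), $z_i$ is bounded and $S_i\in L^2(0,T;V)$, with $DS_i=\partial_tv_i$. In particular,

$$
m:=1+\|S_1\|_\infty+\|S_2\|_\infty\in L^2(0,T).
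$$

Let $\delta$ denote the difference between the two solutions. From (5) and (6),

$$
|\delta z_t|\le Cm\big(|\delta z|+|\delta S|\big),\qquad
|\delta v_y-J_1\Lambda^{-1}\delta S|\le Cm|\delta z| .
$$

Lemma 2 gives $\langle\delta v,\delta v_t\rangle=\langle\delta v,D\delta S\rangle=-\int\delta v_y\cdot\delta S$ for almost every $t$. Therefore

$$
\begin{aligned}
\frac12\frac{d}{dt}\big(\|\delta v\|_\rho^2+\|\delta z\|^2\big)
&\le-c\|\delta S\|^2+Cm\|\delta z\|\big(\|\delta z\|+\|\delta S\|\big)\\
&\le-\frac c2\|\delta S\|^2+Cm^2\|\delta z\|^2 .
\end{aligned}
$$

Gronwall's inequality gives $\delta z=0$ and $\sqrt{\rho_0}\,\delta v=0$, and then $\delta S=0$. Hence $\delta v_y=0$, so $\delta v$ depends only on $t$. If $\rho_0\not\equiv0$, the identity $\sqrt{\rho_0}\,\delta v=0$ forces $\delta v=0$. This completes the proof of the theorem. ∎
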